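# Bose polarons in one dimension: exact dispersion and effective mass in the Bogoliubov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing theories of an impurity in a one-dimensional Bose gas disagree about its effective mass at strong coupling. We determine this mass from the microscopic Hamiltonian, with the thermodynamic limit taken first and all phonon interactions included. For a weakly interacting gas we obtain the leading behavior of the mass and of the dispersion at all momenta, for any mass ratio and either sign of the coupling. Both are governed by the bare boson mass. The widely used mean-field theory with the reduced mass fails at leading order, and for K impurities in Rb it underestimates the limiting mass enhancement by a factor between 3.1 and 5.5. We also show, for every strength of the boson interaction, that the mass grows at least linearly with the impurity-boson repulsion and thus does not saturate.

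## I. Introduction

An impurity moving through a quantum gas carries a deformation of the gas with it. The resulting polaron [1] is characterized by its energy $E(P)$ at total momentum $P$ and by its effective mass $M_{\rm p}$. In one dimension the mass was probed by Catani et al. [2], using K atoms in a Rb gas.

Grusdt, Astrakharchik and Demler [3] studied this system by mean-field (MF), renormalization-group and diffusion Monte Carlo methods (see also Ref. [4]). Their analytical calculations omit phonon-phonon interactions. They give a mass that saturates at strong repulsion and, in MF theory, diverges at a finite attraction.

Later work included the missing interactions through a Gross-Pitaevskii equation (GPE) in the frame of the impurity [5–7]. This equation contains the reduced mass, and it compares well with Monte Carlo data at moderate boson interactions. A second GPE, with the bare boson mass, describes heavy obstacles [8,9]. Majumdar and Petković recently proposed using it for light impurities too, because it agrees better with the integrable case [10,11].

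The two equations differ at leading order, and neither has been derived in a controlled way for a finite mass ratio. Exact solutions require equal masses and special couplings [12,13]. Whether the mass saturates was left open in Ref. [7].

In this paper we settle both questions analytically. The main obstacle is that an infinite one-dimensional gas has no condensate, and that momentum can be carried by excitations far from the impurity. We therefore treat only the neighborhood of the impurity semiclassically, and bound the remaining gas by its exact spectrum.

The results are collected in Sec. II, and Sec. III defines the model. Section IV describes the limiting classical problem. We bound the dispersion from below in Sec. V, and obtain the matching upper bound and the mass in Sec. VI. Section VII treats strong repulsion at arbitrary boson interaction, and Sec. VIII concludes.

## II. Summary of results

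We set $\hbar=1$. The impurity has mass $M$, and the bosons have mass $m_{\rm B}$ and density $n_0$. With $c=\sqrt{g_{\rm BB}n_0/m_{\rm B}}$, the dimensionless couplings are

$$\gamma=\frac{m_{\rm B}g_{\rm BB}}{n_0},\qquad \eta=\frac{g_{\rm IB}}{g_{\rm BB}},\qquad \lambda=\frac{g_{\rm IB}}{c}=\eta\sqrt\gamma .$$

The *Bogoliubov limit* is $\gamma\to0$ at fixed real $\lambda$, taken after the thermodynamic limit. We assume that $M/m_{\rm B}$ is bounded away from zero and that $\sqrt\gamma M/m_{\rm B}\to\kappa<\infty$. Any fixed mass ratio corresponds to $\kappa=0$.

*Dispersion.–* In this limit, for every $p=P/n_0\in[-\pi,\pi]$,

$$E(P)=n_0c\,[\mathcal E(p)+o(1)],\tag{1}$$

$$\mathcal E(p)=\min_{0\le r\le1\le a}\ \max_{0\le V\le r}\left\{2\int_r^a|1-t^2|\sqrt{1-\frac{V^2}{t^2}}\,dt+\lambda\sigma^2+V|p|-\frac{\kappa V^2}{2}\right\}.\tag{2}$$

Here $\sigma=r$ for $\lambda\ge0$ and $\sigma=a$ for $\lambda<0$. The parameters $r^2$ and $a^2$ are the smallest and largest relative densities, and $Vc$ is the velocity. For attraction, Eq. (2) allows a distant dip in addition to the density peak. It thus also covers the momenta at which Ref. [11] found no stationary peak solution.

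*Effective mass.–* In the same limit,

$$M_{\rm p}=M+\frac{4m_{\rm B}}{\sqrt\gamma}\left[\sqrt{1+\frac{\gamma\eta^2}{4}}-1+o(1)\right].\tag{3}$$

The leading enhancement is finite for every $\lambda$, even in $\lambda$, and independent of $M$.

The reduced-mass theory gives instead $M_{\rm p}-M=(4n_0/\bar c)[\sqrt{1+g_{\rm IB}^2/4\bar c^2}-1]$, with $\bar c=c\sqrt{1+m_{\rm B}/M}$ [7]. The enhancement in Eq. (3) is larger by a factor between $1+m_{\rm B}/M$ and $(1+m_{\rm B}/M)^{3/2}$. For $M/m_{\rm B}=41/87$ these factors are 3.1 and 5.5.

*Absence of saturation.–* For every $\gamma>0$ and $M>0$ there is a constant $C_0>0$ such that, in the thermodynamic limit,

$$M_{\rm p}\ge C_0\,\eta\qquad\text{for all }\eta>0.\tag{4}$$

The classical solutions behind Eqs. (1)–(3) are those of the bare-mass GPE [8–11]. What is new is that they are exact for the quantum problem, even for an impurity lighter than a boson.

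## III. Model

### A. Polaron description

We use units with $m_{\rm B}=c=1$. Then the density is $n=\gamma^{-1/2}$, while $g_{\rm BB}=1/n$ and $g_{\rm IB}=\lambda$. The $N$ bosons, at positions $x_j$ on a ring of length $L=N/n$, are described by

$$\hat H_{\rm B}=\int dx\left[\tfrac12\hat\phi'^\dagger\hat\phi'+\tfrac1{2n}\hat\phi^{\dagger2}\hat\phi^2\right].$$

Its ground state is $\Psi_0$, with energy $E_0$. We write $\hat\rho=\hat\phi^\dagger\hat\phi$, and $\hat P_{\rm B}$ for the boson momentum.

Let $X$ be the impurity position. In the coordinates $z_j=x_j-X$ the Hamiltonian at total momentum $P$ is [14]

$$\hat H(P)=\hat H_{\rm B}+\frac{(P-\hat P_{\rm B})^2}{2M}+\lambda\hat\rho(0).\tag{5}$$

Its lowest eigenvalue is $E_0+E(P)$, and $1/M_{\rm p}=E''(0)$. The ground state $\Psi_{\rm g}$ of $\hat H(0)$ is unique and positive. We denote its energy by $E_{\rm g}$ and its averages by $\langle\cdot\rangle_{\rm g}$.

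*Variational principles.–* Let $Y=X+F(z_1,\dots,z_N)$, with $F$ real, symmetric and periodic, and define

$$|\nabla Y|^2=\frac{(\partial_XY)^2}{M}+\sum_j(\partial_{x_j}Y)^2 .$$

If $\Psi\ge0$ is a normalized state of zero momentum, $e^{iPY}\Psi$ has momentum $P$. Therefore

$$E(P)\le\langle\hat H(0)\rangle_\Psi-E_0+\tfrac12P^2\langle|\nabla Y|^2\rangle_\Psi .\tag{6}$$

For $\Psi=\Psi_{\rm g}$, minimizing over $F$ is the variational form of second-order perturbation theory in $P$. Hence

$$\frac1{M_{\rm p}}=\inf_Y\langle|\nabla Y|^2\rangle_{\rm g},\qquad E(P)-E(0)\le\frac{P^2}{2M_{\rm p}}\quad\text{for all }P.\tag{7}$$

For a real symmetric function $h$ of the $z_j$, integration by parts also gives

$$\langle h\Psi_{\rm g}|\hat H(0)-E_{\rm g}|h\Psi_{\rm g}\rangle=\tfrac12\langle|\nabla h|^2\rangle_{\rm g}.\tag{8}$$

### B. Input from the Bethe ansatz

We take three standard results on the pure gas from the literature.

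(i) The energy density $e$ is strictly convex in $n$, and $E_0-Le\to0$ as $L\to\infty$. For $\gamma\to0$, $e\simeq g_{\rm BB}n^2/2$ and $\mu=\partial_ne\simeq g_{\rm BB}n$ [15].

(ii) In the thermodynamic limit, the lowest excitation energy at momentum $P$ is Lieb's type-II branch $\varepsilon_{\rm II}(P)$, which is even and $2\pi n$-periodic [15,16].

(iii) For $\gamma\to0$, $\varepsilon_{\rm II}(nq)/n$ converges uniformly to the dark-soliton dispersion $e_{\rm s}(q)$ [17]. For $|q|\le\pi$ it is given by

$$e_{\rm s}=\tfrac43(1-V^2)^{3/2},\qquad |q|=2\arccos V-2V\sqrt{1-V^2}.\tag{9}$$

Define $\hat K=\hat H_{\rm B}-\mu\hat N-(E_0-\mu N)$ on Fock space. By (i), sectors whose density stays away from $n$ cost an energy proportional to $L$. In the other sectors (ii) applies. So, with $\Theta$ the step function,

$$\hat K\ge\varepsilon_{\rm II}(\hat P_{\rm B})\,\Theta(n^2-|\hat P_{\rm B}|)-1\qquad\text{for }N\ge N_0(n).\tag{10}$$

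In Secs. V and VI we consider an arbitrary sequence with $n\to\infty$ and $N\ge N_0(n)$, where $N_0$ is large enough that $L\to\infty$. Because $N$ is otherwise arbitrary, this is equivalent to taking the thermodynamic limit first. Constants $C$ do not depend on $n$ or $N$.

## IV. The classical problem

For a complex field $\varphi$ on the line, and for a positive profile $f$ with $f-1\in H^1(\mathbb R)$, define

$$\mathcal F_0[\varphi]=\tfrac12\int\left[|\varphi'|^2+(1-|\varphi|^2)^2\right],\qquad \mathcal F[\varphi]=\mathcal F_0[\varphi]+\lambda|\varphi(0)|^2,\qquad I[f]=\int\frac{(1-f^2)^2}{f^2}.$$

The quantity $nI$ is the inertia of the backflow, similar to the integral in Leggett's bound on the superfluid fraction [18]. Appendix A establishes three properties.

(a) Equation (2) is equivalent to

$$\mathcal E(p)=\inf_f\left\{\mathcal F[f]+\frac{p^2}{2(\kappa+I[f])}\right\}.\tag{11}$$

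(b) $\mathcal F$ has a unique nonnegative minimizer $f_*$, and $I_*=I[f_*]=4(\sqrt{1+\lambda^2/4}-1)$. For $\lambda\ne0$,

$$\liminf_{p\to0}\frac{\mathcal E(p)-\mathcal E(0)}{p^2}\ge\frac1{2(\kappa+I_*)}.\tag{12}$$

(c) Let $\varphi$ have finite energy, and let $\kappa>0$. If $\varphi$ has a zero, then $\mathcal F[\varphi]\ge\mathcal E(p)$. Otherwise write $\varphi=fe^{i\vartheta}$ and $\mathcal P=\int(f^2-1)\vartheta'$. Then for every real $q$,

$$\mathcal F[\varphi]+e_{\rm s}(q-\mathcal P)+\frac{(p-q)^2}{2\kappa}\ge\mathcal E(p).\tag{13}$$

Equation (13) says that giving momentum to the distant gas cannot lower the energy below $\mathcal E(p)$.

## V. Lower bound: Removing the polaron cloud

The strategy is to displace the boson field near the impurity so that the polaron cloud disappears. The energy released is classical, and what is left obeys Eq. (10).

Let $u_0(x)=e^{-|x|}$. Let $\mathcal U$ be the space spanned by $u_0$ and the compactly supported Lipschitz functions. For later use we allow a potential $U=\lambda\delta-\alpha u$ with $u\in\mathcal U$.

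Fix $\kappa'>\kappa$ and consider, on Fock space,

$$\hat{\mathcal H}=\hat K+\int U\hat\rho+\frac{(np-\hat P_{\rm B})^2}{2n\kappa'} .$$

For large $n$ we have $M\le n\kappa'$. Thus for $\alpha=0$, $\hat{\mathcal H}\le\hat H(np)-E_0$ in the $N$-particle sector.

Appendix B shows that, for every state and every $x_0$,

$$\int dx\,u_0(x-x_0)\left\langle\hat\phi'^\dagger\hat\phi'+\hat\rho+\tfrac1n\hat\phi^{\dagger2}\hat\phi^2\right\rangle\le C(\langle\hat K\rangle+1+n),\qquad\Big|\int U\langle\hat\rho\rangle\Big|\le\tfrac12\langle\hat K\rangle+Cn.\tag{14}$$

It suffices to consider states with $\langle\hat{\mathcal H}\rangle\le Cn$. For these, all quantities in Eq. (14) are $O(n)$, and $\langle\hat P_{\rm B}^2\rangle=O(n^2)$.

### A. Local coherence

Take the modes $\sqrt2\sin\pi k(x-j)$ supported on $[j,j+1]$, with $|j|\le D$ and $1\le k\le D$. As in the c-number substitution of Ref. [19], we project these modes onto coherent states. Averaged over outcomes, this operation equals a random displacement $\hat\phi\to\hat\phi+d$, with one independent complex Gaussian amplitude of unit variance per mode. The equality is checked directly on coherent states.

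By Eq. (14), the random displacement changes $\langle\hat K+\int U\hat\rho\rangle$ by $O(1)$ and $\langle(np-\hat P_{\rm B})^2\rangle$ by $O(n)$, with constants depending on $D$. Some outcome therefore raises $\langle\hat{\mathcal H}\rangle$ by at most a constant $C_D$.

Let $D\to\infty$ so slowly that $C_D=o(n)$. We obtain normalized states $\Psi_n$ that are coherent in these modes, at an energy cost $o(n)$. The bounds following Eq. (14) apply to them as well.

Write

$$\hat\phi(x)/\sqrt n=\varphi_n(x)+\hat\beta(x),\qquad\varphi_n(x)=\langle\hat\phi(x)\rangle/\sqrt n .$$

Both $\varphi_n$ and the vector-valued function $\hat\beta(x)\Psi_n$ are bounded in $H^1$ on each unit interval. Along a subsequence, $\varphi_n$ converges to a bounded function $\varphi$, locally uniformly and weakly in $H^1_{\rm loc}$.

The first $D$ sine coefficients of $\hat\beta(x)\Psi_n$ vanish on each of our intervals. The $k$th coefficient is $O(1/k)$, by one integration by parts. The squared $L^2$ norm is thus $O(1/D)$. Using $\|\cdot\|_\infty^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$, we find

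$$\sup_{x\in J}\|\hat\beta(x)\Psi_n\|\to0\quad\text{on every bounded interval }J.\tag{15}$$

In particular, $\int U\langle\hat\rho\rangle/n\to\int U|\varphi|^2$.

We also need the anomalous average. Let $G(x,y)=\langle\hat\phi(y)\hat\beta(x)\rangle/\sqrt n$. For a normalized mode $v$ supported in $J$, the creation operator satisfies $\|\hat a^\dagger(v)\Psi_n\|^2\le Cn$. Hence

$$\|G(x,\cdot)\|_{L^2(J)}\le C\|\hat\beta(x)\Psi_n\|,\qquad\|\partial_xG(x,\cdot)\|_{L^2(J)}\le C\|\hat\beta'(x)\Psi_n\| .$$

Apply the same interpolation inequality in $x$ and integrate over $y$. This gives $\int_J|G(y,y)|^2dy\to0$, so that

$$\langle\hat\phi(x)^2\rangle/n\to\varphi(x)^2\quad\text{in }L^2(J).\tag{16}$$

### B. Displacement of the field

Let $\tilde\varphi=\varphi+d$, where $d\in H^1$ is supported in $[-R,R]$. Let $\tilde\Psi_n$ be the state obtained from $\Psi_n$ by the unitary displacement $\hat\phi\to\hat\phi+\sqrt n\,d$.

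*Energy.–* The kinetic and chemical-potential terms change by expressions that involve only $\varphi_n$. With $\hat\chi=\hat\phi/\sqrt n$, the interaction term changes by

$$\frac n2\int dx\left[2\,{\rm Re}\,\langle\hat\chi^2\Psi_n|(2d\hat\chi+d^2)\Psi_n\rangle+\|(2d\hat\chi+d^2)\Psi_n\|^2\right].$$

The vector $\hat\chi^2\Psi_n$ is bounded in $L^2(J)$ by Eq. (14). So Eq. (15) lets us replace $\hat\chi$ by $\varphi$ inside the parentheses, and Eq. (16) evaluates the remaining average. The result is

$$\langle\hat K\rangle_{\Psi_n}-\langle\hat K\rangle_{\tilde\Psi_n}=n\left(\mathcal F_0^R[\varphi]-\mathcal F_0^R[\tilde\varphi]\right)+o(n),\tag{17}$$

where $\mathcal F_0^R$ is the energy contained in $[-R,R]$.

*Momentum.–* Define $\Delta=\int{\rm Im}(\tilde\varphi^*\tilde\varphi'-\varphi^*\varphi')$ and $\hat A=\hat P_{\rm B}/n+\Delta$. The displacement maps $\hat P_{\rm B}/n$ to an operator $\hat A'$, and $\hat A'-\hat A$ is linear in the field. Equation (15) gives $\|(\hat A'-\hat A)\Psi_n\|\to0$.

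The same holds with $e^{is\hat A}\Psi_n$ in place of $\Psi_n$, because $e^{is\hat A}$ is a translation by $s/n$ up to a phase. Duhamel's formula then yields $\|(e^{is\hat A'}-e^{is\hat A})\Psi_n\|\to0$ for every $s$.

The distributions of $\hat P_{\rm B}/n$ in $\Psi_n$ have bounded second moments, so they converge along a subsequence. We have just shown that the limiting distribution in $\tilde\Psi_n$ is the same one shifted by $\Delta$. Applying Eq. (10) to $\tilde\Psi_n$ gives

$$\liminf\frac{\langle\hat{\mathcal H}\rangle}n\ge\int U|\varphi|^2+\mathcal F_0^R[\varphi]-\mathcal F_0^R[\tilde\varphi]+\min_q\left[e_{\rm s}(q+\Delta)+\frac{(p-q)^2}{2\kappa'}\right].\tag{18}$$

*Choice of the displacement.–* First take $\tilde\varphi=1$ on $[-R+1,R-1]$, with linear interpolation to $\varphi(\pm R)$. Then $\mathcal F_0^R[\tilde\varphi]\le C$ for all $R$. Equation (18) shows that $\varphi$ has finite energy, and hence $|\varphi|\to1$ at infinity.

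Next suppose $\varphi=fe^{i\vartheta}$ has no zero, so that $\vartheta'\in L^2$. Let the phase of $\tilde\varphi$ interpolate linearly between $\vartheta(-R)$ and $\vartheta(R)$. Let its modulus be 1, apart from linear interpolation on the two end intervals. Since $[\vartheta(R)-\vartheta(-R)]^2/R\to0$, we get $\mathcal F_0^R[\tilde\varphi]\to0$ and $\Delta\to-\mathcal P$.

If $\varphi$ has a zero, we use the same construction with end phases in $(-\pi,\pi]$, and drop the last term of Eq. (18).

For $\alpha=0$, property (c) now bounds Eq. (18) from below by $\mathcal E(p)$, evaluated at $\kappa'$. Equation (2) is continuous in $\kappa$, so we can let $\kappa'\to\kappa$:

$$E(np)\ge n\mathcal E(p)-o(n).\tag{19}$$

For $p=0$ and any $\alpha$, dropping the last term of Eq. (18) gives the operator inequality

$$\hat H(0)-E_0-\alpha\sum_ju(z_j)\ge n\inf_f\Big\{\mathcal F[f]-\alpha\int uf^2\Big\}-o(n).\tag{20}$$

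## VI. Upper bound and effective mass

### A. Trial state

In Eq. (11) it is enough to consider smooth $f\not\equiv1$ that equal 1 outside a bounded set and satisfy $\int(f^2-1)=0$. The last condition can be met by a correction of height $O(1/R)$ and length $R$, which changes $\mathcal F$ and $I$ by $O(1/R)$.

The map $T(x)=x+\int_{-\infty}^x(f^2-1)$ is then a change of coordinates on the ring. The state

$$\Phi=\Psi_0(T(x_1),\dots,T(x_N))\prod_jf(x_j)$$

is normalized and has density $nf^2$. Let $e_{\rm kin}$ and $e_{\rm int}$ be the kinetic and interaction energy densities of $\Psi_0$. Changing variables gives

$$\langle\hat H_{\rm B}\rangle_\Phi-E_0=e_{\rm kin}\int(f^6-1)+e_{\rm int}\int(f^4-1)+\frac n2\int f'^2 .$$

The cross term in the kinetic energy vanishes because $\Psi_0$ has constant density.

Using $\Psi_0$ as a trial state at coupling $2g_{\rm BB}$, property (i) gives $e_{\rm kin}+2e_{\rm int}\ge n-o(n)$. Since $e_{\rm kin}+e_{\rm int}=n/2+o(n)$, we have $e_{\rm kin}=o(n)$ and $e_{\rm int}=n/2+o(n)$. The energy above is therefore $n\mathcal F_0[f]+o(n)$.

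Place the impurity in a positive wave packet supported in $|X|\le n^{-1/4}$, at a kinetic cost $O(\sqrt n)$. Average the probability density of this product state over translations, and let $\Psi_f$ be its square root. The averaging leaves the distribution of the $z_j$ unchanged. By convexity, it does not raise the kinetic energy. Thus $\Psi_f$ has zero momentum and

$$\langle\hat H(0)\rangle_{\Psi_f}-E_0\le n\mathcal F[f]+o(n).\tag{21}$$

### B. Density fluctuations

Define $\varrho[u]=n^{-1}\sum_ju(z_j)$. We call a sequence of states *concentrated at $f$* if, for all $u\in\mathcal U$ and $\epsilon>0$,

$$\Big\langle\Big(\big|\varrho[u]-\textstyle\int uf^2\big|-\epsilon\Big)_+^4\Big\rangle=O(n^{-2}).\tag{22}$$

*The ground state is concentrated at $f_*$.–* We use an Agmon-type estimate [20]. As $\alpha\to0$, minimizers of the functional in Eq. (20) form a minimizing sequence for $\mathcal F$. They are uniformly bounded (Appendix A) and locally bounded in $H^1$. By lower semicontinuity and uniqueness, they converge locally uniformly to $f_*$.

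The infimum in Eq. (20) is therefore $\mathcal E(0)-\alpha\int uf_*^2-o(\alpha)$. Equation (21) gives $E(0)\le n\mathcal E(0)+o(n)$. For a small fixed $\alpha>0$ and large $n$ we conclude that

$$\hat H(0)-E_{\rm g}\ge\alpha n\Big(\varrho[u]-\int uf_*^2-\epsilon/2\Big).$$

Set $S=(\varrho[u]-\int uf_*^2-\epsilon)_+$ and insert $h=S^2$ in Eq. (8). This gives

$$\tfrac12\alpha\epsilon n\langle S^4\rangle_{\rm g}\le2\langle S^2|\nabla S|^2\rangle_{\rm g}.$$

Since $|\nabla S|\le C(1+\varrho[u_0])$, the Cauchy-Schwarz inequality yields

$$\langle S^4\rangle_{\rm g}\le Cn^{-2}\langle(1+\varrho[u_0])^4\rangle_{\rm g}.$$

For $u=u_0$ the average on the right is at most $C(1+\langle S^4\rangle_{\rm g})$, so it is bounded. Applying the estimate to $\pm u$ now proves Eq. (22).

*The trial state is concentrated at $f$.–* The case $\lambda=0$ shows that $\Psi_0$ is concentrated at 1. The class $\mathcal U$ is preserved by $T$, and $\int u\circ T^{-1}=\int uf^2$. The width of the wave packet changes $\varrho[u]$ by at most $Cn^{-1/4}\varrho[u_0]$. Hence Eq. (22) holds for $\Psi_f$.

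### C. Collective coordinate

We now show that, for states concentrated at a profile $f\not\equiv1$,

$$\inf_Y\langle|\nabla Y|^2\rangle\le\frac{1+o(1)}{n(\kappa+I[f])}.\tag{23}$$

A phase attached rigidly to $X$ would not suffice. Its fluctuations would contribute to $(\partial_XY)^2/M$ at order $1/n$. We attach it instead to the center $y$ of the cloud, which is a function of the boson positions.

Choose $w\in C_c^\infty$ with $\int wf^2=0$ and $\int w'f^2=1$. This is possible because $f$ is not constant. Choose $v\in C_c^\infty$ close to $1-f^{-2}$ in $L^2$.

Let $\mathcal G_\epsilon$ be the set of configurations with $|\varrho[u]-\int uf^2|\le\epsilon$ for the five functions $u=u_0,w,w',v,v^2$. On $\mathcal G_{2\epsilon}$ the function $s\mapsto\varrho[w(\cdot-s)]$ has slope $-1+O(\epsilon+|s|)$. For small $\epsilon$ it therefore has a unique zero near the origin, $s=O(\epsilon)$.

Set $y=X+s$ on $\mathcal G_\epsilon$. Elsewhere, multiply $s$ by a Lipschitz cutoff in the five averages which vanishes outside $\mathcal G_{2\epsilon}$. Then $|\nabla y|\le C_\epsilon$ everywhere.

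On $\mathcal G_\epsilon$, $y$ solves $\sum_jw(x_j-y)=0$, an equation that does not contain $X$. Consequently

$$\partial_Xy=0,\qquad|\nabla y|^2=\frac{\sum_jw'(x_j-y)^2}{[\sum_jw'(x_j-y)]^2}\le\frac Cn .$$

Let $\theta$ be periodic with $\theta'=v-L^{-1}\int v$, and put $\mathcal M=\kappa+\int v(f^2-1)$. We take

$$Y=y+\frac1{n\mathcal M}\Big[M(X-y)+\sum_j\theta(x_j-y)\Big].$$

Its derivatives are

$$\partial_XY=\frac M{n\mathcal M}+\zeta\,\partial_Xy,\qquad\partial_{x_j}Y=\frac{\theta'(x_j-y)}{n\mathcal M}+\zeta\,\partial_{x_j}y,\qquad\zeta=1-\frac{M+\sum_j\theta'(x_j-y)}{n\mathcal M}.$$

On $\mathcal G_\epsilon$ we have $\zeta=O(\epsilon)+o(1)$, and so

$$n|\nabla Y|^2=\frac{\kappa+\int v^2f^2}{\mathcal M^2}+O(\epsilon)+o(1).$$

Outside $\mathcal G_\epsilon$ we have $|\nabla Y|^2\le C_\epsilon(1+\varrho[u_0])^2$. By Eq. (22), this region contributes only $O(n^{-2})$ to the average.

Finally let $\epsilon\to0$ and $v\to1-f^{-2}$. Both $\int v^2f^2$ and $\int v(f^2-1)$ tend to $I[f]$, which proves Eq. (23).

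### D. Dispersion and mass

*Dispersion.–* Insert Eqs. (21) and (23) for $\Psi_f$ into Eq. (6), and minimize over $f$. By Eq. (11), $E(np)\le n\mathcal E(p)+o(n)$. Together with Eq. (19), this proves Eq. (1).

*Effective mass.–* For $\lambda=0$, $M_{\rm p}=M$. For $\lambda\neq0$, Eq. (23) applied to $\Psi_{\rm g}$ and the first relation in Eq. (7) give

$$\liminf M_{\rm p}/n\ge\kappa+I_* .$$

The reverse bound follows from the dispersion at finite momentum, a route used for the Fröhlich polaron in Ref. [21]. Equation (1) and the second relation in Eq. (7) give, for each small $p\neq0$,

$$\limsup\frac{M_{\rm p}}n\le\frac{p^2}{2[\mathcal E(p)-\mathcal E(0)]}.$$

Letting $p\to0$ and using Eq. (12), we obtain $M_{\rm p}/n\to\kappa+I_*$. This is Eq. (3).

## VII. Strong coupling: Absence of saturation

We now fix $\gamma$ and $M$ and take $\lambda>0$. Constants may depend on $\gamma$ and $M$, but not on $\lambda$ or $N\ge N_0$.

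*Energy and particle number.–* Multiply $\Psi_0$ by $\min(1,4n\min_j|z_j|)$. The product vanishes at contact with the impurity, and its squared norm is at least $1/2$. Equation (8) for the pure gas then gives $E(0)\le16n^2(1+1/M)$. By Eq. (10), the ground-state energy of $N-1$ bosons is at least $E_0-\mu-1$.

Let $h^2=1+\sum_ju_0(z_j)$, for which $|\nabla h|\le Ch$. Since $\hat K\le\hat H(0)-E_0$, Eq. (14) implies $h^2\le C(\hat H(0)-E_{\rm g}+1)$. Evaluating this in $\Psi_{\rm g}$ gives $\langle h^2\rangle_{\rm g}\le C$. Evaluating it in $h\Psi_{\rm g}$ and using Eq. (8) gives $\langle h^4\rangle_{\rm g}\le C$.

*Density near the impurity.–* We adapt the Schrödinger inequality of Ref. [22]. For $|z|<1$ use the pair coordinates $z=x_1-X$ and $Q=X+z/(M+1)$, with reduced mass $m_r=M/(M+1)$. Define

$$B^2=1+\sum_{j\ge2}u_0(x_j-Q),\qquad\nu(z)^2=N\int B^2\Psi_{\rm g}^2\,dQ\,dx_2\cdots dx_N .$$

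The function $\nu$ is positive and even, and $\int_{-1}^1\nu^2\le C\langle h^4\rangle_{\rm g}\le C$.

The Hamiltonian is $-\partial_z^2/2m_r+\lambda\delta(z)+\hat H_z$, where $\hat H_z$ acts on the other variables. All interactions in $\hat H_z$ are repulsive, so $\hat H_z\ge E_0-\mu-1\ge E_{\rm g}-C$. Since $|\nabla B|\le CB$, at each fixed $z$ we have

$$N\langle B^2\Psi_{\rm g}|(\hat H_z-E_{\rm g})\Psi_{\rm g}\rangle\ge-C\nu^2 .$$

Multiply the Schrödinger equation by $NB^2\Psi_{\rm g}/\nu$ and integrate over the other variables. Using $N\|B\partial_z\Psi_{\rm g}\|^2\ge\nu'^2$, we find, in the sense of distributions,

$$\nu''+k^2\nu\ge2m_r\lambda\,\nu(0)\,\delta(z),\tag{24}$$

with a constant $k\ge1$.

Choose $b\in(1/2k,1/k)$ with $\nu(b)\le C$. The maximum principle on $[0,b]$ gives

$$\nu(z)\le\frac{\nu(0)\sin k(b-z)+\nu(b)\sin kz}{\sin kb}\le\nu(0)+Cz .$$

Equation (24) also gives $\nu'(0^+)\ge m_r\lambda\nu(0)$. Therefore $\nu(0)\le C/\lambda$, and $\nu(z)\le C(|z|+1/\lambda)$ for $|z|\le b$.

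Let $\mathcal N$ be the number of bosons with $|z_j|<1/\lambda$. For $\lambda\ge2k$,

$$\langle\mathcal N\rangle_{\rm g}\le\langle\mathcal N^2\rangle_{\rm g}\le C\int_{-1/\lambda}^{1/\lambda}\nu^2\le C\lambda^{-3}.$$

*Effective mass.–* In Eq. (7) take $Y=X+\sum_j\theta(z_j)$, with

$$\theta'(z)=\frac1N-\frac\lambda{2n}\,\Theta(1/\lambda-|z|).$$

This derivative integrates to zero around the ring, and $\partial_XY=\lambda\mathcal N/2n$. Hence

$$\frac1{M_{\rm p}}\le\frac{\lambda^2}{4n^2}\left(\frac{\langle\mathcal N^2\rangle_{\rm g}}M+\langle\mathcal N\rangle_{\rm g}\right)+\frac1N\le\frac C\lambda+\frac1N .$$

For $\lambda<2k$ we use $M_{\rm p}\ge M$, which is Eq. (7) with $Y=X$. Taking $N\to\infty$ proves Eq. (4).

## VIII. Summary and Outlook

*Main new results.–* We derived the dispersion and the effective mass of the one-dimensional Bose polaron in the Bogoliubov limit, at all couplings $\lambda$ and all mass ratios. The result selects the bare-mass GPE over the reduced-mass one. It also rules out the divergence of the mass at finite attraction that the MF theory of Ref. [3] predicts in this limit. Independently of that limit, the mass grows at least linearly with the repulsion, which is the rate known from McGuire's solvable case [13].

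*Relation to the Florence experiment.–* Equation (4) applies at $\gamma=0.44$, the value in Ref. [2]. An indefinite plateau therefore cannot be a zero-temperature property of the infinite homogeneous system. The constant $C_0$ is not optimized, so a plateau over a finite range of $\eta$ is not excluded.

*Range of validity.–* We have not obtained a rate of convergence in Eqs. (1) and (3), and we make no quantitative claim for them at $\gamma=0.44$. They do not conflict with the good agreement found there by the reduced-mass theory [7]. Nor do they resolve the much smaller mass shift in the perturbative regime of fixed $\eta$. A direct test would be a Monte Carlo calculation at fixed $\eta\sqrt\gamma$ and decreasing $\gamma$.

## Appendix A: Solution of the classical problem

*Property (a).–* The lower bound follows the method of Ref. [23]. Let $r=\inf f$, $a=\sup f$ and $0\le V\le r$. We use $p^2/2(\kappa+I)\ge V|p|-V^2(\kappa+I)/2$, together with

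$$\tfrac12f'^2+\tfrac12(1-f^2)^2\Big(1-\frac{V^2}{f^2}\Big)\ge|f'|\,|1-f^2|\sqrt{1-\frac{V^2}{f^2}} .\tag{A1}$$

Since $f\to1$ at both ends, almost every level in $(r,a)$ is crossed at least twice. Also $\lambda f(0)^2\ge\lambda\sigma^2$. So the functional in Eq. (11) is at least the bracket in Eq. (2). For $V=0$ this bound grows like $a^3$, which gives the uniform boundedness used in Sec. VI B.

Conversely, fix $0<r<1\le a$ and let $V$ maximize the bracket. Build a dip down to $r$ and a peak up to $a$, with flanks that saturate Eq. (A1). Center the one of height $\sigma$ on the impurity and move the other far away.

The $V$ derivative of the bracket is $|p|-V(\kappa+I[f])$. If it vanishes, all the inequalities above become equalities. Otherwise $V=r$ and the derivative is positive. We then insert a flat piece at the bottom of the dip. This leaves $\mathcal F-V^2I/2$ unchanged and increases $I$ until $|p|=V(\kappa+I)$. The cases $r=0$ and $r=1$ follow by continuity.

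*Property (b).–* At $p=0$ the maximum is at $V=0$, where the bracket equals

$$W(r,a)=2\int_r^a|1-t^2|\,dt+\lambda\sigma^2 .$$

Let $\tau=\sqrt{1+\lambda^2/4}-\lambda/2$. The unique minimum of $W$ is at $(r,a)=(\tau,1)$ for $\lambda\ge0$, and at $(1,\tau)$ for $\lambda<0$.

Equality in Eq. (A1) then forces $f_*=\tanh(|x|+x_0)$ or $f_*=\coth(|x|+x_0)$, with $f_*(0)=\tau$; for $\lambda=0$, $f_*=1$. Its inertia is

$$I_*=2\int_r^a\frac{|1-t^2|}{t^2}\,dt=2(\tau+\tau^{-1}-2)=4\Big(\sqrt{1+\lambda^2/4}-1\Big).$$

The minimizers $(r,a)$ of Eq. (2) obey $W\le\mathcal E(p)\le\mathcal E(0)+|p|$. They therefore tend to the minimum of $W$ as $p\to0$. Choosing $V=|p|/(\kappa+I_*)$ and expanding the square root gives

$$\mathcal E(p)\ge\mathcal E(0)+V|p|-\tfrac12V^2\big(\kappa+I_*+o(1)\big),$$

which is Eq. (12).

*Property (c).–* Suppose $\varphi$ has a zero, and set $f_\epsilon=\max(|\varphi|,\epsilon)$. An $H^1$ function grows at most like $|x|^{1/2}$ away from a zero, so $I[f_\epsilon]\to\infty$ as $\epsilon\to0$. Also $\mathcal F[f_\epsilon]\to\mathcal F[|\varphi|]\le\mathcal F[\varphi]$. Equation (11) gives the claim.

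If $\varphi$ has no zero, the Cauchy-Schwarz inequality gives $\mathcal F[\varphi]\ge\mathcal F[f]+\mathcal P^2/2I[f]$. Let $q'\in[-\pi,\pi]$ equal $q-\mathcal P$ modulo $2\pi$. The modulus $f_{\rm s}$ of the soliton with momentum $q'$ satisfies

$$e_{\rm s}(q')=\mathcal F_0[f_{\rm s}]+\frac{q'^2}{2I[f_{\rm s}]},$$

understood as a limit for $|q'|=0,\pi$. When this soliton is placed far from the profile $f$, both $\mathcal F$ and $I$ add. Moreover,

$$\frac{(p-q)^2}\kappa+\frac{\mathcal P^2}{I[f]}+\frac{q'^2}{I[f_{\rm s}]}\ge\frac{(p-q+\mathcal P+q')^2}{\kappa+I[f]+I[f_{\rm s}]}\ge\frac{p^2}{\kappa+I[f]+I[f_{\rm s}]} .$$

The last step holds because $p-q+\mathcal P+q'$ equals $p$ modulo $2\pi$, and $|p|\le\pi$. Equation (11) now gives Eq. (13).

## Appendix B: Local energy bounds

Consider a cell of length $b$. Let $\mathcal T$ and $\mathcal V$ be the expectations of $\int\hat\phi'^\dagger\hat\phi'$ and $n^{-1}\int\hat\phi^{\dagger2}\hat\phi^2$ over the cell. For $F(x,y)=\hat\phi(x)\hat\phi(y)\Psi$,

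$$\|F(x,y)\|^2\le2\|F(x,x)\|^2+2b\int\|\partial_{y'}F(x,y')\|^2dy' .$$

Integrate over $x$ and $y$ in the sector with $\ell$ particles in the cell. This gives

$$\ell(\ell-1)\le2bn\mathcal V+2b^2(\ell-1)\mathcal T .$$

Either $\ell-1<n/b$ or $\ell\le2b^2(\mathcal T+\mathcal V)$. So in every state

$$\int_{\rm cell}\langle\hat\rho\rangle\le2b^2(\mathcal T+\mathcal V)+n/b+1.\tag{B1}$$

Next choose a smooth weight $0<\omega\le1$ on the ring, comparable to $u_0(x-x_0)$, with $|\omega''|\le C\omega$. Pass the state through a beam splitter with amplitude transmission $t=1-\omega$ and discard the reflected part. This is geometric localization in Fock space [24], and it replaces $\hat\phi$ by $t\hat\phi$ in all normal-ordered averages.

The new state has $\langle\hat K\rangle\ge-1$ by Eq. (10). After one integration by parts,

$$\langle\hat K\rangle+1\ge\int\Big\langle\frac{1-t^2}2\hat\phi'^\dagger\hat\phi'+\frac{1-t^4}{2n}\hat\phi^{\dagger2}\hat\phi^2+\Big[\frac{tt''}2-\mu(1-t^2)\Big]\hat\rho\Big\rangle .$$

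Since $\omega\le1-t^2\le2\omega$ and $1-t^4\ge\omega$, the right side is at least

$$\frac12\int\omega\Big\langle\hat\phi'^\dagger\hat\phi'+\frac1n\hat\phi^{\dagger2}\hat\phi^2\Big\rangle-C\int\omega\langle\hat\rho\rangle .$$

Sum Eq. (B1) over cells with the weight $\omega$. For small $b$ the negative term is absorbed, up to $C(1+n)$. This proves the first bound in Eq. (14).

Taking $b$ smaller still gives $\int\omega\langle\hat\rho\rangle\le\epsilon(\langle\hat K\rangle+1)+C_\epsilon(1+n)$ for any $\epsilon>0$. The second bound in Eq. (14) follows from this and the Sobolev inequality

$$\langle\hat\rho(0)\rangle\le\epsilon\int_{-1}^1\langle\hat\phi'^\dagger\hat\phi'\rangle+C_\epsilon\int_{-1}^1\langle\hat\rho\rangle .$$
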